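\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Real}{\mathop{\rm Re}}
\newcommand{\Imag}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\Large\sc The generic amplitude equation for interfaces with long-range interactions and its finite-time singularity}

\vskip 0.3cm
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
We consider an interface driven by surface tension and by the energy of a linear, scale-free bulk field, with arbitrary anisotropy on either side. In two dimensions, the quadratic part of the driving force depends on the materials through one complex number, which is removed by mixing the profile with its Hilbert transform. These systems therefore share a single amplitude equation with one parameter. It differs from the generic equation proposed by Kassner and Misbah and coincides with the one found by Xiang and E for an isotropic stressed solid. We prove that it is the limit of the exact dynamics at the onset of a long-wave instability. We also prove that, under the amplitude equations in two and three dimensions, typical arbitrarily small perturbations of an unstable planar front blow up in finite time, with or without mass conservation. In two dimensions every nonplanar steady state is unstable, and every unstable cosine develops a groove of infinite depth in finite time.

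\section{Introduction}

Elastic, electric and magnetic fields couple distant parts of an interface without introducing a screening length. The long-wave dynamics is then nonlocal, and the Kuramoto--Sivashinsky equation does not apply. Kassner and Misbah \cite{KM} asked what replaces it. For the Grinfeld instability of a stressed solid \cite{ATG} they obtained the case $\beta=1$ of
\begin{equation}
\zeta_t=-\alpha\zeta+\zeta_{xx}+2\Lambda\zeta-2\zeta_x^2-2\beta(\Lambda\zeta)^2 ,
\label{KMeq}
\end{equation}
where $\zeta$ is the interface position and $\Lambda$ multiplies a Fourier mode by $|k|$. They conjectured that (\ref{KMeq}) is universal, and their simulations showed a rapidly accelerating groove.

Much has since been learned about the isotropic stressed solid. Xiang and E \cite{XE} derived a second-order equation with further nonlocal terms. Aqua, Frisch and Verga \cite{AFV} extended it to three dimensions and to films on a substrate. Simulations of these equations without wetting forces indicate a finite-time singularity, as do simulations of the full problem \cite{YS,SM}. Steady states have been computed to high order \cite{KKM}. For the full surface diffusion problem, short-time existence and the asymptotic stability of stable states have been proved \cite{FJM}. We know of no published proof of the singularity for the amplitude equations, of their validity as a limit, or of their universality.

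A related theory exists for surface waves. The interaction kernel found below is that of Hamilton, Il'insky and Zabolotskaya \cite{HIZ}, which also governs current-vortex sheets near their stability threshold \cite{HT}. For general surface waves the kernel depends on the medium \cite{waves}. For the interfaces considered here it does not.

We treat all systems in which the interface relaxes a quadratic, scale-free bulk energy. Section~\ref{model} defines this class. Section~\ref{asym} gives a convergent expansion of the driving force and justifies its truncation near onset. Section~\ref{dyn} proves blow-up in two and three dimensions. In Sec.~\ref{generic} we reduce all two-dimensional systems to one equation, compare it with (\ref{KMeq}), and show that it has no stable patterns. Section~\ref{concl} discusses the limits of these results.

\section{Model equations}\label{model}

The interface is $z=\zeta(x,t)$, where $x\in\mathbb R^d$ with $d=1$ or $2$, and $\zeta$ is periodic. Brackets denote the average over a period cell. We write
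\[
\zeta=\sum_k\zeta_ke^{ik\cdot x},\qquad \hat k=k/|k|,\qquad \|\zeta\|=\sum_k|k|\,|\zeta_k| .
\]
The positive constants $K$ and $c$ may depend on the materials and on the cell, and may change from line to line.

Phase 1 lies below the interface and phase 2 above it. A field $U$ with any number of components is continuous across the interface. Its energy density in phase $j$ is a quadratic polynomial $W_j(\nabla U)$ with constant Hessian ${\bf C}_j$. We assume that
\begin{equation}
\int\nabla w\cdot{\bf C}_j\nabla w\ \ge\ c\int|\nabla w|^2
\label{coer}
\end{equation}
on the corresponding half-space, for fields $w$ of any period with square-integrable gradient. This is obvious if ${\bf C}_j$ is positive definite. For an elastic solid of any anisotropy it is Korn's inequality \cite{Korn}.

In the planar state $\nabla U$ has constant values $G_j$ with $G_1-G_2=a\otimes e_z$. The stresses $S_j=W_j'(G_j)$ have a common normal component $J=S_je_z$, which is held fixed at $z=\pm\infty$. For a deformed interface we put $U=G_j(x,z)^{\sf T}+w_j$ and integrate the terms linear in $w_j$ by parts. This produces a term $(W_1(G_1)-W_2(G_2)-J\cdot a)\av\zeta$, which vanishes at phase coexistence, and the bulk energy
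\begin{equation}
E(\zeta)=\min\Big\{\frac12\sum_j\Big\langle\int_{{\rm phase}\ j}\!\nabla w_j\cdot{\bf C}_j\nabla w_j\,dz\Big\rangle-\av{w_1\cdot S_1\nabla\zeta-w_2\cdot S_2\nabla\zeta}\Big\}.
\label{energy}
\end{equation}
The last term is evaluated on the interface, where the constraint $w_2-w_1=a\zeta$ holds. If the upper phase carries no field, $w_2$ and the constraint are omitted. Adding a constant to $\zeta$ does not change $E$.

With unit surface tension and gravity parameter $\alpha\ge0$, the equation of motion is
\begin{equation}
\zeta_t=-\sqrt{1+|\nabla\zeta|^2}\;(-\Delta_s)^r\mu,\qquad
\mu=\kappa+\alpha\zeta+\frac{\delta E}{\delta\zeta}.
\label{exact}
\end{equation}
Here $\kappa$ is the curvature and $\Delta_s$ the surface Laplacian. The case $r=0$ describes melting and crystallization, and $r=1$ describes surface diffusion. For an isotropic solid under unit uniaxial stress, with $d=1$ and unit plane-strain modulus, $\delta E/\delta\zeta=(\sigma_{tt}^2-1)/2$, where $\sigma_{tt}$ is the tangential stress. Then (\ref{exact}) is the model of Ref.~\cite{KM}.

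\section{Asymptotic analysis}\label{asym}

\subsection{Expansion of the energy}

We flatten the interface by $Z=z-\zeta(x)$, as in Ref.~\cite{KM}. Such a change of variables is a standard route to convergent boundary expansions \cite{NR}. The Jacobian is one, and the gradient becomes $\nabla w-\partial_Zw\otimes(\nabla\zeta,0)$. Thus ${\bf C}$ is replaced by ${\bf C}+{\bf D}$, where the symmetric matrix ${\bf D}$ consists of a linear and a quadratic term in $\nabla\zeta$. We write $(f,f')=\av{\int f\cdot f'\,dZ}$.

From now on $w$ denotes the minimizer for ${\bf D}=0$, which is linear in $\zeta$. Separating the modes and rescaling $Z$ gives $w_k(Z)=\zeta_k\Theta(\hat k,|k|Z)$. On each half-line $\Theta$ solves an ordinary differential system with constant coefficients. By (\ref{coer}) this system has no purely imaginary exponents. Hence, uniformly in $\hat k$,
\begin{equation}
|(\nabla w)_k(Z)|\le K|k|\,|\zeta_k|\,e^{-c|k||Z|}.
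\label{decay}
\end{equation}
The minimum for ${\bf D}=0$ has the form
\begin{equation}
E_2=-\sum_kA(\hat k)\,|k|\,|\zeta_k|^2 ,
\end{equation}
with $A$ real and even.

Any competitor in the full problem is $w+y$ with $y$ continuous at $Z=0$. Its energy is
\[
E_2+\tfrac12(\nabla y,{\bf C}\nabla y)+\tfrac12\big(\nabla w+\nabla y,\,{\bf D}(\nabla w+\nabla y)\big).
\]
Define ${\cal G}f=\nabla y$, where $y$ solves $(\nabla y,{\bf C}\nabla y')=(f,\nabla y')$ for all continuous $y'$. By (\ref{coer}), ${\cal G}$ acts on each Fourier mode separately, with norm at most $1/c$ in $L^2(dZ)$. For small slopes the functional is strictly convex. Its minimizer satisfies $\nabla y=-{\cal G}{\bf D}(\nabla w+\nabla y)$, so
\begin{equation}
E=E_2+\tfrac12\big(\nabla w,\,{\bf D}(1+{\cal G}{\bf D})^{-1}\nabla w\big).
\label{closed}
\end{equation}

In the geometric series for (\ref{closed}) there are at most $2^n$ terms of degree $n$ in $\zeta$. Each factor $\nabla\zeta$ contributes $|k||\zeta_k|$, and each ${\cal G}$ contributes a constant. Each of the two factors $\nabla w$ contributes $K|k|^{1/2}|\zeta_k|\le K|k||\zeta_k|$, since the nonzero wave vectors are bounded away from zero. Therefore $E=\sum_{n\ge2}E_n$, with symmetric kernels
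\begin{equation}
E_n=\sum_{k_1+\dots+k_n=0}e_n(k_1,\dots,k_n)\,\zeta_{k_1}\cdots\zeta_{k_n},\qquad |e_n|\le K^n|k_1|\cdots|k_n| .
\label{series}
\end{equation}
The series converges for $\|\zeta\|<1/K$.

\subsection{The cubic term}

Let $\sigma={\bf C}\nabla w$, with columns $\sigma_i$ ($i\le d$) and $\sigma_z$. From (\ref{closed}),
\begin{equation}
E_3=-\int\sum_{i\le d}\av{\partial_i\zeta\;\partial_Zw\cdot\sigma_i}\,dZ .
\label{E3bulk}
\end{equation}
By (\ref{decay}), its kernel before symmetrization is bounded by $K|k_1||k_2||k_3|/(|k_2|+|k_3|)$. The denominator is at least $\max_i|k_i|$, so $|e_3|\le K|k_2||k_3|$. The quadratic force $N=-\delta E_3/\delta\zeta$, regarded as a symmetric bilinear form, thus satisfies
\begin{equation}
|N_k(\zeta,\eta)|\le K\sum_{l+m=k}|l|\,|m|\,|\zeta_l|\,|\eta_m|,\qquad N_0=0 .
\label{Nbound}
\end{equation}

To evaluate $E_3$ we use the normal component of Eshelby's tensor \cite{Esh},
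\[
P=\tfrac12\nabla w\cdot\sigma-\partial_Zw\cdot\sigma_z .
\]
Since $\sigma$ is divergence free, $\partial_ZP=\sum_i\partial_i(\partial_Zw\cdot\sigma_i)$ in each phase. Averaging shows that $\av P$ is independent of $Z$, and it vanishes at infinity. Integrating (\ref{E3bulk}) by parts, we obtain
\begin{equation}
E_3=\av{\zeta\,(P|_{0^-}-P|_{0^+})},\qquad \av{P|_{0^\pm}}=0 .
\label{E3surf}
\end{equation}

Now let $d=1$, and let $\zeta_+$ and $\zeta_-=\overline{\zeta_+}$ be the parts of $\zeta$ with $k>0$ and $k<0$. For $k>0$ the profile $\Theta$ does not depend on $k$. On either side of the interface, $\nabla w$ is therefore a constant complex matrix times $\partial_x\zeta_+$, plus the complex conjugate. It follows that
\[
P|_{0^-}-P|_{0^+}=-4\big[\Gamma(\partial_x\zeta_+)^2+{\rm c.c.}\big]+\Gamma'|\partial_x\zeta_+|^2
\]
with constants $\Gamma\in\mathbb C$ and $\Gamma'\in\mathbb R$. The left side and the square bracket both have zero mean, so $\Gamma'=0$. We have proved the following.

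\medskip\noindent
{\bf Result 1.} {\em For $d=1$ and any pair of media satisfying (\ref{coer}), there is a complex number $\Gamma$ such that}
\begin{equation}
E_3=-8\Real\big[\Gamma\av{\zeta_-(\partial_x\zeta_+)^2}\big].
\label{E3}
\end{equation}
{\em Equivalently, for $k>0$ and with sums over positive wave numbers,}
\begin{equation}
N_k=-4\Gamma\sum_{l+m=k}lm\,\zeta_l\zeta_m-8\bar\Gamma\sum_mkm\,\zeta_{k+m}\bar\zeta_m .
\label{Nk}
\end{equation}

For $d=2$ the same argument applies to profiles depending only on $\hat k\cdot x$, and it defines $\Gamma(\hat k)$. We shall need one consequence. Let $f$ be a nonconstant trigonometric polynomial and $k$ a longest wave vector occurring in it. Among its wave vectors, $l+m=2k$ forces $l=m=k$. Hence
\begin{equation}
N_{2k}(f)=-4\Gamma(\hat k)|k|^2f_k^2 ,
\label{top}
\end{equation}
and $N(f)\ne0$ if $\Gamma(\hat k)\neq0$.

\subsection{Two examples}

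For the Grinfeld problem with $d=1$, the Airy function of $\sigma$ is $-Ze^{Z\Lambda}\zeta$. At the surface it gives
\[
\sigma_{xz}=\zeta_x,\qquad\sigma_{zz}=0,\qquad\sigma_{xx}=\partial_xw_x=-2\Lambda\zeta .
\]
Thus $E_2=-\frac12\av{w_x\zeta_x}=-\av{\zeta\Lambda\zeta}$ and $P=2(\Lambda\zeta)^2+\frac12\zeta_x(\partial_xw_z-\partial_Zw_x)$. By mirror symmetry the last factor is a multiple of $\zeta_x$, and $\av P=0$ fixes the multiple. We find $P=2(\Lambda\zeta)^2-2\zeta_x^2$, so that $A=\Gamma=1$.

Next take a scalar field with $W_j=\frac12\gamma_j|\nabla U|^2+{\rm const}$, tangential gradient $g$ and normal flux $J$. Two dielectrics in an oblique field are of this type, $U$ being the stream function of the electric displacement. Put $\rho=(\gamma_1-\gamma_2)/(\gamma_1+\gamma_2)$. For $k>0$ the interface conditions give $w_{j,k}=\Theta_j\zeta_ke^{-k|Z|}$ with
\[
\Theta_1=\rho(ig+J/\gamma_1),\qquad\Theta_2=\rho(ig-J/\gamma_2).
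\]
Inserting this into (\ref{energy}), and using $-4\Gamma=\gamma_1\Theta_1^2-\gamma_2\Theta_2^2$, we get
\begin{equation}
A=\frac{\rho^2(\gamma_1+\gamma_2)}2\Big(g^2-\frac{J^2}{\gamma_1\gamma_2}\Big),\qquad
\Gamma=\rho^2\Big[\frac{\gamma_1-\gamma_2}4\Big(g^2+\frac{J^2}{\gamma_1\gamma_2}\Big)-igJ\Big].
\label{diel}
\end{equation}
Turning the field takes $A$ through zero while $\Gamma$ stays nonzero.

These calculations also give the coefficients of an isotropic solid with $d=2$, Poisson ratio $\nu$ and any in-plane prestress. Let $s_\parallel$ and $s_\perp$ be the components of $S\hat k$ along and across $\hat k$. The problem splits into plane strain and antiplane strain. The latter is (\ref{diel}) with $\gamma_1=(1-\nu)/2$, $\gamma_1g=s_\perp$, $J=0$ and $\gamma_2\to0$. Hence
\begin{equation}
A=s_\parallel^2+\frac{s_\perp^2}{1-\nu},\qquad \Gamma=s_\parallel^2+\frac{s_\perp^2}{2(1-\nu)} .
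\label{iso3}
\end{equation}
In particular $\Gamma\ne0$ in every unstable direction.

\subsection{The long-wave limit}

Keeping $E_2$ and $E_3$ and linearizing the geometrical factors in (\ref{exact}) gives the amplitude equation
\begin{equation}
\partial_t\zeta_k=\omega_k\zeta_k+b_kN_k(\zeta),\qquad
b_k=|k|^{2r},\qquad\omega_k=b_k\big(2A|k|-|k|^2-\alpha\big).
\label{amp}
\end{equation}
We denote the multipliers $\omega_k$ and $b_k$ by $L$ and $b$.

This equation becomes exact near onset. Let the material constants depend smoothly on a parameter $\epsilon$, with (\ref{coer}) holding uniformly, and suppose that
\begin{equation}
A=\epsilon A_1+O(\epsilon^2),\qquad\alpha=\epsilon^2\alpha_1 .
\label{onset}
\end{equation}
The vanishing of $A$ at $\epsilon=0$ is a single condition if $d=1$ or if the system is isotropic in the plane. Put $\zeta=h(X,T)$ with $X=\epsilon x$ and $T=\epsilon^{2+2r}t$, the cell being fixed in $X$. The bulk force is invariant under a common dilation of $x$ and $z$, so it equals the force on the interface $\epsilon h(X)$. Equation (\ref{exact}) becomes
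\begin{equation}
h_T=Lh+bN(h)+\epsilon R_\epsilon(h).
\label{pert}
\end{equation}
Here $L$ is formed with $A_1$ and $\alpha_1$, and $N$ is taken at $\epsilon=0$.

Fix $T_1$, and let ${\cal X}^s$ be the space of continuous functions with finite norm
\[
\sum_k(1+|k|)^s\sup_{0\le T\le T_1}|h_k(T)| .
\]
For $s\ge0$ it is a Banach algebra. By (\ref{series}), $\delta E_n/\delta h$ is a homogeneous polynomial map from ${\cal X}^4$ to ${\cal X}^2$ of norm at most $nK^n$. It enters (\ref{pert}) with the factor $\epsilon^{n-3}$. The kernels $e_2$ and $e_3$ depend smoothly on $\epsilon$, and the geometrical factors are power series in $\epsilon\nabla h$. Consequently, on any bounded subset of ${\cal X}^4$ and for small $\epsilon$, the map $R_\epsilon:{\cal X}^4\to{\cal X}^{2-2r}$ is bounded and Lipschitz, uniformly in $\epsilon$.

The operator ${\cal I}f=\int_0^Te^{(T-T')L}f(T')\,dT'$ maps ${\cal X}^{2-2r}$ boundedly into ${\cal X}^4$, because $\omega_k\sim-|k|^{2+2r}$. Let $h^0$ be a smooth solution of (\ref{pert}) with $\epsilon=0$. The difference $v=h-h^0$, with $v(0)=0$, must solve
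\begin{equation}
v-2{\cal I}bN(h^0,v)={\cal I}\big[bN(v)+\epsilon R_\epsilon(h^0+v)\big].
\label{diff}
\end{equation}
Insert a weight $e^{-pT}$ under the supremum in the norm. By (\ref{Nbound}), the operator $2{\cal I}bN(h^0,\cdot)$ on ${\cal X}^4$ then has norm at most
\[
K\sup_k\frac{(1+|k|)^{1+2r}}{p-\omega_k},
\]
which tends to zero as $p\to\infty$. The left side of (\ref{diff}) is therefore invertible. After inversion, the right side is a contraction on a ball of radius $K\epsilon$. This proves our second result.

\medskip\noindent
{\bf Result 2.} {\em Assume (\ref{onset}), and let $h^0$ be a smooth solution on $[0,T_1]$ of the amplitude equation with coefficients $A_1$ and $\alpha_1$. For small $\epsilon$, the exact problem (\ref{exact}) has a solution $\zeta=h(\epsilon x,\epsilon^{2+2r}t)$ with the same initial profile, and $\sup_{T\le T_1}\|h-h^0\|_{C^4}\le K\epsilon$.}

\section{Some results on the dynamics}\label{dyn}

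We now study (\ref{amp}) for $d=1,2$ and $r=0,1$. The mean height decouples, so we take $\av\zeta=0$. All initial data are smooth. We suppose that the planar front is unstable,
\[
\lambda=\max_{k\ne0}\omega_k>0 .
\]

Since $\lambda-\omega_k\ge c|k|^{2+2r}$ for large $|k|$, the bound (\ref{Nbound}) gives
\begin{equation}
\|e^{tL}\zeta\|\le e^{\lambda t}\|\zeta\|,\qquad
\|e^{tL}bN(\zeta,\eta)\|\le Ke^{\lambda t}(1+t^{-\theta})\|\zeta\|\,\|\eta\|,
\label{semi}
\end{equation}
with $\theta=(2r+1)/(2r+2)<1$. Picard iteration of
\begin{equation}
\zeta(t)=e^{tL}\zeta(0)+\int_0^te^{(t-s)L}bN(\zeta(s))\,ds
\label{duh}
\end{equation}
yields a unique solution on a maximal interval $[0,t_*)$. It stays smooth, because the version of (\ref{semi}) with higher weights $|k|^n$ is linear in the higher norm. If $t_*<\infty$, then $\|\zeta(t)\|\to\infty$, and we say that the solution blows up.

For $d=1$, blow-up implies that the mean square slope is unbounded. Indeed, a bound on $\av{\zeta_x^2}$ gives $|N_k|\le K$, and then $|\zeta_k|\le K/k^2$ by (\ref{duh}). Repeating the step gives $|\zeta_k|\le K\ln(2+|k|)/|k|^3$, which bounds $\|\zeta\|$.

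\subsection{A criterion for blow-up}

Equation (\ref{amp}) is the gradient flow of $F=F_2+E_3$ in the scalar product
\[
[\zeta,\eta]=\sum_k\zeta_k\bar\eta_k/b_k,\qquad\text{with}\quad F_2=-\tfrac12[\zeta,L\zeta].
\]
We use Levine's concavity method \cite{Lev}; see Ref.~\cite{CDF} for its use with linear driving. Since $F_2$ is indefinite, we introduce
\[
Q=\tfrac12[\zeta,\zeta],\qquad\Phi_2=F_2+\lambda Q\ge0,\qquad\Phi=\Phi_2+E_3 .
\]
The function $\xi=e^{-\lambda t}\zeta$ follows the gradient flow of $\Phi_2+e^{\lambda t}E_3$. For $H=-\Phi_2(\xi)-e^{\lambda t}E_3(\xi)$ and $Y=Q(\xi)$ we obtain
\begin{align*}
\dot H&=[\xi_t,\xi_t]+\lambda\big(H+\Phi_2(\xi)\big)\ge[\xi_t,\xi_t]+\lambda H,\\
\dot Y&=-2\Phi_2(\xi)-3e^{\lambda t}E_3(\xi)=3H+\Phi_2(\xi)\ge3H .
\end{align*}
If $H(0)>0$, then $H$ stays positive. The Schwarz inequality gives
\[
[\xi_t,\xi_t]\ge\frac{\dot Y^2}{2Y}\ge\frac{3H\dot Y}{2Y},
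\]
so $H\ge H(0)e^{\lambda t}(Y/Y(0))^{3/2}$. Inserting this into $\dot Y\ge3H$ and integrating, we find
\begin{equation}
\Phi(\zeta(0))<0\quad\Longrightarrow\quad
t_*\le\frac1\lambda\ln\Big(1+\frac{2\lambda\,Q(\zeta(0))}{3\,|\Phi(\zeta(0))|}\Big).
\label{crit}
\end{equation}

\subsection{Small perturbations of the planar front}

Small noise generally has $\Phi>0$. We show that the evolution makes $\Phi$ negative while the amplitude is still small. Let $\zeta(0)=\varepsilon f$, and let $f_*$ be the part of $f$ formed by the fastest modes, those with $\omega_k=\lambda$. Put $\tau=\varepsilon e^{\lambda t}$. Constants may now depend on $f$, but not on $\varepsilon$ or on the number $\delta$ introduced below.

As long as $\|\zeta\|\le2\|f\|\tau$, Eqs.~(\ref{semi}) and (\ref{duh}) give
\begin{equation}
\|\zeta(t)-\varepsilon e^{tL}f\|\le K\tau^2 .
\label{first}
\end{equation}
For a sufficiently small fixed $\delta$, both inequalities therefore hold until the time $t_\varepsilon=\lambda^{-1}\ln(\delta/\varepsilon)$, at which $\tau=\delta$. Inserting (\ref{first}) into (\ref{duh}) yields
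\[
\zeta(t_\varepsilon)=\delta\,e^{t_\varepsilon(L-\lambda)}f+\delta^2\int_0^{t_\varepsilon}e^{s(L-2\lambda)}\,bN\big(e^{(t_\varepsilon-s)(L-\lambda)}f\big)\,ds+O(\delta^3).
\]
As $t\to\infty$, $e^{t(L-\lambda)}f$ converges to $f_*$ in norm. By (\ref{semi}) and dominated convergence,
\begin{equation}
\limsup_{\varepsilon\to0}\|\zeta(t_\varepsilon)-\delta f_*-\delta^2\psi\|\le K\delta^3,\qquad
\psi_k=\frac{b_kN_k(f_*)}{2\lambda-\omega_k}.
\end{equation}

The forms $\Phi_2$ and $E_3$ are bounded in our norm, and $f_*$ lies in the kernel of $\Phi_2$. For small $\varepsilon$ we thus have
\begin{align}
\Phi(\zeta(t_\varepsilon))&=\delta^3E_3(f_*)+\delta^4\big(\Phi_2(\psi)-\av{N(f_*)\psi}\big)+O(\delta^5)\nonumber\\
&=\delta^3E_3(f_*)-\frac{\delta^4}2\sum_k\frac{3\lambda-\omega_k}{(2\lambda-\omega_k)^2}\,b_k|N_k(f_*)|^2+O(\delta^5).
\label{Phi}
\end{align}
Suppose that $f_*\ne0$ and that $\Gamma\neq0$ in the directions of the fastest modes. The sum is then strictly positive by (\ref{top}). If also $E_3(f_*)\le0$, we can fix $\delta$ so that $\Phi(\zeta(t_\varepsilon))\le-c\delta^4$ for all small $\varepsilon$. Since $Q(\zeta(t_\varepsilon))\le K\delta^2$, the criterion (\ref{crit}) bounds $t_*-t_\varepsilon$ independently of $\varepsilon$.

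\medskip\noindent
{\bf Result 3.} {\em Let $\lambda>0$, and let $\Gamma\ne0$ in the directions of the fastest modes. If $f_*\ne0$ and $E_3(f_*)\le0$, then for all sufficiently small $\varepsilon>0$ the solution of (\ref{amp}) starting from $\varepsilon f$ blows up, at a time}
\begin{equation}
t_*=\lambda^{-1}\ln(1/\varepsilon)+O(1).
\end{equation}

The condition on $E_3$ always holds for one of $\pm f$. It holds for every $f$ unless three fastest wave vectors add up to zero. For $d=1$, the positive part of $\omega_k$ has a single maximum on $k>0$, so such a triad requires the first two harmonics of the cell to grow equally fast. This happens for at most two cell lengths. In the absence of triads, the only requirement on $f$ is $f_*\ne0$, which random noise satisfies with probability one. By (\ref{iso3}), the result covers the three-dimensional amplitude equation of an isotropic solid under any prestress.

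Results 2 and 3 together give information on the exact problem near onset. Take one of these small initial profiles and any number $K_0$. For sufficiently small $\epsilon$, the exact solution reaches $\|h\|>K_0$ before the slow time $t_*$. The instability therefore does not saturate on the scale of the amplitude equation.

\section{The generic equation}\label{generic}

We return to $d=1$ and assume $A>0$ and $\Gamma\neq0$. Let ${\cal H}$ be the Hilbert transform, with multiplier $i\,{\rm sign}\,k$, and set
\begin{equation}
\chi=(\Real\Gamma)\,\zeta+(\Imag\Gamma)\,{\cal H}\zeta,\qquad\text{that is,}\quad\chi_+=\Gamma\zeta_+ .
\label{rot}
\end{equation}
By (\ref{Nk}), $\chi$ satisfies (\ref{amp}) with $\Gamma=1$. Taking $Ax$, $A^{2+2r}t$ and $\alpha/A^2$ as the new $x$, $t$ and $\alpha$ also makes $A=1$. The cubic energy is now $-2\av{\chi(\chi_x^2-(\Lambda\chi)^2)}$, and its variation gives the equation we were seeking.

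\medskip\noindent
{\bf Result 4.} {\em For every two-dimensional system of Sec.~\ref{model} with $A>0$ and $\Gamma\neq0$, the transformation (\ref{rot}) and a rescaling turn the amplitude equation into}
\begin{equation}
\chi_t=(-\partial_x^2)^r\Big\{-\alpha\chi+\chi_{xx}+2\Lambda\chi-2\chi_x^2-2(\Lambda\chi)^2-4\big[\chi\chi_{xx}+\Lambda(\chi\Lambda\chi)\big]\Big\}.
\label{univ}
\end{equation}

No mirror symmetry has been assumed. For $r=1$ and $\alpha=0$, this is the equation derived for the isotropic solid in Ref.~\cite{XE}. Its validity for all the other media is what Result 4 adds.

The square bracket is absent from (\ref{KMeq}). It was lost in Ref.~\cite{KM} when factors $e^{|q|\zeta}$ were replaced by one, which discards terms of the same order as those retained. No choice of $\beta$ compensates for it. In (\ref{KMeq}), the modes $k+m$ and $-m$ couple with a strength proportional to $(1+\beta)(k+m)m$, whereas (\ref{Nk}) requires $km$. Agreement at $k=0$ forces $\beta=-1$, and then this coupling vanishes for all $k$. Hence no member of the family (\ref{KMeq}) is the amplitude equation of a system in our class.

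\subsection{Absence of stable patterns}

The rotation used in (\ref{rot}) also decides stability. Let $\chi\ne0$ be a smooth steady state of zero mean, and let $F''$ be the second variation of $F$ there. Varying the amplitude of $\chi$ gives $2F_2+3E_3=0$, and therefore
\[
F''(\chi,\chi)=2F_2+6E_3=3E_3 .
\]
Under $\chi_+\to e^{i\vartheta}\chi_+$, the energy $F_2$ is constant, while by (\ref{E3}) $E_3$ is a combination of $\cos\vartheta$ and $\sin\vartheta$. This curve has tangent ${\cal H}\chi$, and the first variation vanishes, so
\[
F''({\cal H}\chi,{\cal H}\chi)=-E_3 .
\]
If $E_3\ne0$, one of these two values is negative.

Suppose instead that $E_3=0$ and that $F''$ is nonnegative. Then $\chi$ lies in the kernel of $F''$, which means $L\chi+2bN(\chi)=0$. Together with $L\chi+bN(\chi)=0$, this gives $L\chi=0$ and $N(\chi)=0$. The first relation makes $\chi$ a trigonometric polynomial, and the second then contradicts (\ref{top}).

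Thus $F''$ always takes negative values. The linearized evolution operator is self-adjoint in $[\cdot,\cdot]$ and has compact resolvent, so it has a positive eigenvalue.

\medskip\noindent
{\bf Result 5.} {\em Every nonplanar periodic steady state of (\ref{univ}) is linearly unstable against perturbations of the same period.}

\subsection{Growth of a groove}

Finally, take $\chi(x,0)=-\chi_0\cos qx$ with $\chi_0>0$ and $\omega_q>0$. This mode need not be the fastest one, and its amplitude is arbitrary. We use a comparison principle in Fourier space, an idea found in Ref.~\cite{Pal}. The real coefficients $c_k=-\chi_k$, $k>0$, satisfy
\begin{equation}
\dot c_k=\omega_kc_k+b_k\Big(4\sum_{l+m=k}lm\,c_lc_m+8\sum_mkm\,c_{k+m}c_m\Big).
\label{cone}
\end{equation}
The Picard iteration preserves nonnegativity, and it preserves the order between nonnegative data. Since $\omega_q>0$, we have $c_k(s)\ge c_k(0)$ for all $k$ and $s$. Comparing the solutions with these two sets of data shows that every $c_k$ is nondecreasing in time.

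Suppose that the solution existed for all times. Then $c_q\ge c_q(0)e^{\omega_qt}\to\infty$. Keeping only the interaction between $q$ and $2q$ in (\ref{cone}), we find a constant $c>0$ such that, for $0<s\le1$,
\[
c_{2q}(t+s)\ge cs\,c_q(t)^2,\qquad
\ln\frac{c_q(t+2s)}{c_q(t+s)}\ge cs\,c_{2q}(t+s)\ge\big(cs\,c_q(t)\big)^2 .
\]
At late times, $c_q$ would thus grow by a factor $e$ within a time $2/(c\,c_q(t))$. These times have a finite sum, a contradiction. Hence $t_*<\infty$.

To find the behavior of the depth, put $M_n=\sum_{k>0}k^nc_k$. Dividing (\ref{cone}) by $b_k$, using $\dot c_k\ge0$ and summing over $k$ gives
\[
M_2\le2M_1+8M_1^2\le1+9M_1^2 .
\]
Assume that $M_0$ stays below a constant $K$. By monotonicity there is a $k_0$ with $\sum_{k>k_0}c_k\le1/36$ for all $t<t_*$. The Schwarz inequality then gives $M_1\le k_0K+\sqrt{M_2}/6$, and so
\[
M_2\le1+18k_0^2K^2+\tfrac12M_2 .
\]
This bounds $M_2$ and $\|\chi\|=2M_1$, contrary to blow-up. The depth $-\chi(0,t)=2M_0$ must therefore diverge.

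\medskip\noindent
{\bf Result 6.} {\em Under (\ref{univ}), every linearly unstable cosine blows up in finite time, and the bottoms of its grooves tend monotonically to $-\infty$.}

\medskip
Equation (\ref{KMeq}) with $\beta=1$ behaves quite differently. Its nonlinearity is independent of $x$ on a cosine, so a cosine keeps its shape and exists for all times.

\section{Conclusions}\label{concl}

For interfaces that relax a scale-free quadratic energy, the universality anticipated by Kassner and Misbah holds in two dimensions. The equation is (\ref{univ}), and $\alpha$ is its only parameter. It is the limit of the exact dynamics at a long-wave onset, it has no stable patterns, and typical small noise on an unstable front leads to a singularity in finite time. The limit theorem and the blow-up theorem also hold in three dimensions, where the quadratic kernel depends on the materials.

The singularities proved here are those of the amplitude equations. Result 2 applies only before the singular time, and we make no claim about cusps in the exact problem. For the free surface of a stressed solid, $A$ and $\Gamma$ are comparable, so (\ref{univ}) is the correct second-order truncation but is not an onset limit. The neglected terms can then matter, as the supercritical branch of steady states of the full problem shows \cite{SM,KKM}. We have not treated systems without an energy functional. The local shape of the singularity, and whether blow-up is typical among data of arbitrary size, remain open.

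\end{document}
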